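\documentclass[leqno]{article}
\usepackage[letterpaper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{hypo}{Hypothesis}[section]

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\tilde{\mathcal{O}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Mh}{M_{\mathrm{hole}}}
\newcommand{\Mc}{M_{\mathrm{col}}}

\title{\Large Polygon Placement Below the Rectangle-Union Bound:\\ Faster Algorithms via Matrix Multiplication and\\ Clique Hardness for Each Degree of Freedom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\small
We study the problem of fitting the largest possible copy of a simple polygon $P$ with $p$ vertices into a simple polygon $Q$ with $q$ vertices. For orthogonal polygons under scaling and translation, K\"unnemann and Nusser (SODA 2022) gave an $\tOh((pq)^{2.5})$-time algorithm and left open whether the exponent can be lowered, even for constant $p$. They also proved lower bounds from $k$SUM, the highest of which is cubic. We obtain faster algorithms and reductions with higher exponents.
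\begin{itemize}
\item \emph{(orthogonal, one polygon of constant size:)} For every constant $r$, the case $\min\{p,q\}\le r$ can be solved in time $\tOh((pq)^{2.5-\eps_r})$, where $\eps_r=\Omega(1/r^2)$.
\item \emph{(orthogonal, arbitrary sizes:)} For every constant $A$, the problem can be solved in time $\Oh((pq)^{2.5}/\log^A(pq))$. Both algorithms are deterministic and use fast rectangular matrix multiplication.
\item \emph{(orthogonal, hardness:)} Under the Combinatorial $k$-Clique Hypothesis, $2.5$ is the optimal exponent for combinatorial algorithms, even if $p$ is an arbitrarily large constant.
\item \emph{(simple polygons, hardness:)} Under the same hypothesis, combinatorial algorithms pay a factor $(pq)^{1-o(1)}$ for each degree of freedom. For two $n$-gons under scaling, translation and rotation, this gives $n^{8-o(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}\label{sec:intro}

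How far can a polygon $P$ be enlarged so that it still fits somewhere inside a polygon $Q$? This question arises when a shape is cut from an irregular piece of material, and its algorithmic study goes back to Chazelle~\cite{Chazelle83}. Its difficulty depends on the shapes of the polygons and on the permitted degrees of freedom: scaling, two directions of translation, and rotation.

Let $p$ and $q$ be the numbers of vertices of $P$ and $Q$. Without scaling, Avnaim and Boissonnat~\cite{AB89} decide containment of simple polygons in time $\tOh((pq)^2)$ under translation and in time $\tOh((pq)^3)$ under translation and rotation.\footnote{The notation $\tOh$ suppresses factors polylogarithmic in the input size.} For orthogonal polygons under translation, time $\tOh(pq)$ suffices~\cite{Barrera96}. K\"unnemann and Nusser~\cite{KN22} added scaling to the orthogonal setting. They sweep over $\Oh((pq)^2)$ critical scaling factors and maintain the union of $\Oh(pq)$ rectangles of forbidden translations, using data structures for Klee's measure problem~\cite{OY91,Chan10}. This takes time $(pq)^{2.5}2^{\Oh(\log^* pq)}$. Later techniques for boxes~\cite{Chan13} can remove a fixed number of logarithmic factors. We know of no larger improvement, even for constant $p$.

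On the hardness side, Barequet and Har-Peled~\cite{BH01} gave quadratic lower bounds from 3SUM. K\"unnemann and Nusser proved a bound of $q^{2-o(1)}$ from 4SUM for the orthogonal problem with constant $p$, and a bound of $(p+q)^{3-o(1)}$ from 5SUM for simple polygons with all four degrees of freedom. They asked (1) where the complexity for constant $p$ lies between $q^2$ and $q^{2.5}$, and (2) whether super-cubic hardness can be shown. We make progress on the first question from both sides, and we answer the second for combinatorial algorithms.

\paragraph{Further Related Work.}
Chan and Hair~\cite{CH24} gave near-linear algorithms for convex polygons with $p$ constant. Abrahamsen et al.~\cite{ABB26} reduced 3SUM to translating a constant-size polygon with diagonal edges into another polygon. Chan~\cite{Chan23} proved tight combinatorial lower bounds from $k$-Clique for the $L_\infty$ Hausdorff distance under translation.

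The hardness assumptions themselves have recently changed status. The 3SUM Hypothesis is false~\cite{AV26}, as is the $k$SUM Hypothesis for every odd $k$~\cite{CIMY26a}, including the case $k=5$ used in~\cite{KN22}. See~\cite{CIMY26b} for further refutations. Fischer~\cite{Fischer26} rederives many quadratic geometric lower bounds from another assumption, but does not cover those of~\cite{BH01,KN22,ABB26}. In view of this, we state our hardness results as explicit reductions, which are valid regardless of any hypothesis.

\subsection{Our Results and Technical Overview}

Let $\lambda^*$ be the largest $\lambda$ such that $\lambda P$ can be translated into $Q$. Our main result is that the exponent $2.5$ is not optimal whenever one of the polygons has constant size.

\begin{thm}\label{thm:const}
For every constant $r$ there is an $\eps_r>0$ such that, given orthogonal simple polygons $P,Q$ with $\min\{p,q\}\le r$, we can compute $\lambda^*$ deterministically in time $\tOh((pq)^{2.5-\eps_r})$. One can take $\eps_r=1/(8r+32)^2$.
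\end{thm}

The explicit value of $\eps_r$ uses a recent bound on rectangular matrix multiplication. Everything else needs only a theorem of Lotti and Romani~\cite{LR83}; see Section~\ref{sec:mm}. For polygons of arbitrary sizes, we save any desired power of the logarithm.

\begin{thm}\label{thm:general}
For every constant $A$, given orthogonal simple polygons $P,Q$, we can compute $\lambda^*$ deterministically in time $\Oh((pq)^{2.5}/\log^A(pq))$.
\end{thm}

We start from the sweep in rank space of~\cite{KN22}, and use the fact that each event moves a side of a rectangle by only one rank. This lets us replace a batch of events by a \emph{static} set of rectangles in a grid whose columns and rows are switched on and off. We then fix several levels of a $k$-d tree and group the rectangles containing a point into \emph{stages}, according to the level at which they start to look like slabs. The central step (Lemma~\ref{lem:gap}) shows that a product of quantities associated with the stages can be summed quickly by matrix multiplication, provided that \emph{some stage does not occur in it}.

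If one polygon has $r$ vertices, feasibility is expressed by a polynomial of degree at most $r+1$ in these quantities. With enough stages, every monomial omits one. In general, feasibility is a conjunction over all stages. We replace it by a polynomial of lower degree and correct the few errors separately, in the spirit of the polynomial method and its use for matrix non-rigidity~\cite{Williams14,AW17}.

\paragraph{Hardness for Scaling and Translation.}
The saving in Theorem~\ref{thm:const} shrinks as $r$ grows. Our next result relates a saving independent of $r$ to clique detection.

\begin{thm}\label{thm:orth}
Fix $d\ge1$. Given an $n$-vertex graph $G$ and an integer $1\le g\le n^d$, we can construct in time $\tOh(n^{2d+4})$ orthogonal simple polygons with $p=\Oh(g)$ and $q=\Oh(n^{2d+4}/g)$ such that $\lambda^*\ge1$ if and only if $G$ has a clique of size $5d$.

Hence, under the Combinatorial $k$-Clique Hypothesis, there is no $\eps>0$ for which combinatorial algorithms achieve time $\Oh((p+q)^{5-\eps})$, or time $\Oh(q^{2.5-\eps})$ for every constant $p$.
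\end{thm}

In this sense the algorithm of~\cite{KN22} is optimal among combinatorial algorithms. The reduction encodes vertices as residues of the placement parameters modulo distinct primes, a classical device~\cite{SM73}. A prong of $P$ measures a linear form in these parameters. By choosing the coefficients with the Chinese remainder theorem, we make one form of small range reveal any two chosen vertices. The exponent $5/2$ arises because we pack five large digits into three parameters, while each prong reads only two digits.

\paragraph{Simple Polygons and Rotation.}
When edges may have arbitrary slopes, each degree of freedom contributes a full factor of $pq$.

\begin{thm}\label{thm:dof}
Allow translation ($f=2$), translation with either scaling or rotation ($f=3$), or translation with both ($f=4$). Fix $d\ge1$. Given an $n$-vertex graph $G$ and an integer $1\le g\le n^d$, we can construct in time $\tOh(n^{d+2})$ simple polygons with $p=\Oh(g)$ and $q=\Oh(n^{d+2}/g)$ such that $P$ can be placed into $Q$ with scaling factor at least $1$ if and only if $G$ has a clique of size $fd$.

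Hence, under the Combinatorial $k$-Clique Hypothesis, there is no $\eps>0$ for which combinatorial algorithms achieve time $\Oh((p+q)^{2f-\eps})$, or time $\Oh(q^{f-\eps})$ for every constant $p$.
\end{thm}

This matches both algorithms of Avnaim and Boissonnat. For $f=4$ it gives the exponent $8$, where the reduction from 5SUM in~\cite{KN22} gives $3$. Our gadgets build on the combs of~\cite{BH01,KN22} and the slanted combs of~\cite{ABB26}. The idea of using cliques of large constant size to obtain a bound in the product of two input sizes appears in~\cite{Chan23}.

\subsection{Outlook and Open Problems}

The saving in Theorem~\ref{thm:const} is small and leaves most of the gap to $q^2$ open. We do not obtain a polynomial saving when both polygons are large. Is time $\Oh((pq)^{2.5-\eps})$ possible for an absolute constant $\eps>0$? Theorem~\ref{thm:orth} suggests that this would need algebraic methods. We claim no lower bound for unrestricted algorithms, and it would be interesting to know whether the recent algebraic techniques help for general simple polygons.

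\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and Conventions}

We write $[n]=\{1,\dots,n\}$. Polygons are closed sets, and rectangles are axis-parallel. Our algorithms use exact arithmetic on the input coordinates only to determine sorted orders; all later computations are on numbers of logarithmic bit length. Our reductions produce rational coordinates with $\Oh(\log n)$ bits. We assume throughout that the inputs are sufficiently large.

\subsection{Hardness Assumptions}

As is customary (see, e.g.,~\cite{Chan10,Chan23}), \emph{combinatorial} is an informal term for algorithms that avoid fast matrix multiplication and similar algebraic methods.

\begin{hypo}[Combinatorial $k$-Clique Hypothesis]
For all $k\ge3$ and $\eps>0$, no combinatorial algorithm detects a $k$-clique in an $n$-vertex graph in time $\Oh(n^{k-\eps})$.
\end{hypo}

Both reductions use the following setup. The vertex set of $G$ is $\{0,\dots,n-1\}$, and larger integers count as isolated vertices. We split $[k]$ into \emph{blocks} of $d$ indices and write $b(i)$ for the block of $i$. We fix distinct primes $\pi_1,\dots,\pi_k\in(n,2n]$ and put $H=(2n)^d$. By the Chinese remainder theorem, any $H$ consecutive integers realize all choices of residues modulo the primes of one block.

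\subsection{Rectangular Matrix Multiplication}\label{sec:mm}

Let $\omega(1,\gamma,1)$ be the exponent of multiplying a $K\times K^\gamma$ matrix by a $K^\gamma\times K$ matrix. Lotti and Romani~\cite{LR83} proved that $\omega(1,\gamma,1)-\gamma\to1$ as $\gamma\to\infty$. Splitting the inner dimension into groups of size $K^\gamma$ gives the following.

\begin{fact}\label{fact:mm}
For every $\eta\in(0,1)$ there is an integer $\gamma\ge1$ such that a $K\times T$ matrix and a $T\times K$ matrix can be multiplied with $\Oh(TK^{1+\eta}+K^{\gamma+1+\eta})$ arithmetic operations.
\end{fact}

Building on the bound $\omega\le9/4$~\cite{OpenAI26}, Uzna\'nski showed that $\omega(1,\gamma,1)\le\gamma+1+1/(4\gamma)$ for $\gamma\ge1$; we take this statement from~\cite[Sections~2.2 and~3.1]{CIMY26b}. It allows any integer $\gamma>1/(4\eta)$ in Fact~\ref{fact:mm}.

\subsection{Basic Geometric Facts}

Our algorithms use the standard $k$-d tree on a set of at most $N$ points, where $N$ is a power of $4$. Its cells are open rectangles, starting from the whole plane. A cell that contains points is split by a line through a median point, vertically and horizontally in alternation, and points on that line are discarded. A cell without points is left unchanged. We call the cells after $2\ell$ rounds the cells \emph{of size} $m=N/4^\ell$.

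\begin{fact}\label{fact:kd}
A cell of size $m$ contains at most $m$ points. It splits into at most $m/m'$ cells of size $m'$, and every axis-parallel line meets at most $\sqrt{m/m'}$ of them.
\end{fact}

Our reductions use the next lemma to exclude unintended placements. All similarities preserve orientation.

\begin{lem}[Triangle Lemma]\label{lem:triangle}
Let $T$ be a triangle with side lengths $6D,8D,10D$, and let $w/D$ be sufficiently small. If a similarity $\varphi$ with scaling factor at least $1$ maps every vertex of $T$ to within distance $2w$ of $T$, then $\varphi$ moves every point of $T$ by $\Oh(w)$.
\end{lem}
\begin{proof}
The inradius of $T$ is $2D$. Let $h$ be the scaling by $1+w/D$ about the incenter. Then $\psi=h^{-1}\circ\varphi$ maps $T$ into $T$ and has scaling factor at least $1-w/D$. Let $v_1,v_2$ be the ends of the hypotenuse and $v_3$ the third vertex. If $\psi(v_1)$ and $\psi(v_2)$ have barycentric coordinates $(\alpha_i)$ and $(\beta_i)$, then
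\[
10D-10w\le\|\psi(v_1)-\psi(v_2)\|\le\sum_{i,j}\alpha_i\beta_j\|v_i-v_j\|\le 8D+2D(\alpha_1\beta_2+\alpha_2\beta_1).
\]
Thus $\max\{\alpha_1,\alpha_2\}$ and $\max\{\beta_1,\beta_2\}$ are at least $1-5w/D$, and the two images lie within $50w$ of different ends of the hypotenuse. So on $T$, the map $\psi$ is $\Oh(w)$-close to the identity or to the half-turn about the midpoint of the hypotenuse. The latter is impossible, since it sends $v_3$ to distance $4.8D$ from $T$. Finally, $h$ moves the points of $T$ by $\Oh(w)$.
\end{proof}

\section{Gadgets for Testing Linear Forms}\label{sec:gadgets}

This section contains all the geometry of our two reductions. Let $S$ be a large number. For $z=(x,y,u,v)\in\RR^4$ define
\[
\Delta_z(a,b)=(x+ua-vb,\;y+va+ub),\qquad \varphi_z(\zeta)=\zeta+\Delta_z(\zeta/S).
\]
Every similarity equals $\varphi_z$ for a unique $z$. Its scaling factor is $\sqrt{(S+u)^2+v^2}/S$, and placements without rotation have $v=0$.

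A \emph{probe} consists of a \emph{site} $(a,b)$ and a linear map. The map is $(\zeta_1,\zeta_2)\mapsto(\kappa(\zeta_1+\sigma\zeta_2),\zeta_2)$ for a \emph{vertical} probe with \emph{shear} $\sigma$, and $(\zeta_1,\zeta_2)\mapsto(\kappa\zeta_2,\zeta_1)$ for a \emph{horizontal} probe, where $\kappa>0$. The \emph{ray} of a probe starts at its site and points downwards if the probe is vertical, and leftwards otherwise. The \emph{readings} $(L(z),L'(z))$ are the image of $\Delta_z(a,b)$ under the linear map. Fix a tolerance $0<\delta\le1/100$ and an integer $g\ge1$. Each probe carries one of two kinds of tests.
\begin{itemize}
\item An \emph{interval test} has a range $V$, a period $\Pi\ge1$ and a set $\mathcal I$ of closed intervals with lengths in $(0,\Pi]$. It forbids all numbers in $I+\Pi\ZZ$ for $I\in\mathcal I$, and all numbers of absolute value at least $V$. We say that $z$ \emph{fails} if $L(z)$ is forbidden, and \emph{passes} if $L(z)$ has distance at least $\delta$ from all forbidden numbers. The \emph{cost} is $1+|\mathcal I|(1+V/(g\Pi))$.
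\item A \emph{box test} has a unit $B\ge1$, a range $V\ge B$, a modulus $m$ and a set $\Phi\subseteq(\ZZ/m\ZZ)^2$. Its period is $\Pi=Bm$. Suppose that $\|(L(z),L'(z))-(Bs,Bs')\|_\infty\le B/10$ for integers $s,s'$ with $|s|,|s'|\le V/B$. Then $z$ \emph{fails} if $(s,s')\bmod m\in\Phi$, and \emph{passes} otherwise. The \emph{cost} is $m(V/B)(1+V/(g\Pi))$.
\end{itemize}
Note that $z$ may neither pass nor fail a test.

\begin{lem}\label{lem:gadget}
Consider a constant number of tests with pairwise disjoint rays and a bound $U\ge1$, where all numbers involved are rationals with $\Oh(\log n)$ bits. For every sufficiently large integer $S=n^{\Oh(1)}$ we can construct, in time near-linear in their size, simple polygons $P$ and $Q$ with $p=\Oh(g)$ and with $q$ at most linear in the total cost, such that:
\begin{enumerate}
\item[(1)] If $\|z\|_\infty\le U$ and $z$ passes all tests, then $\varphi_z(P)\subseteq Q$.
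\item[(2)] If $\varphi_z$ has scaling factor at least $1$ and $\varphi_z(P)\subseteq Q$, then $z$ fails no test.
\end{enumerate}
If all shears are zero, then $P$ and $Q$ are orthogonal.
\end{lem}
\begin{proof}
\emph{The frame.} Choose an integer $A$ such that all sites lie in $[-A+1,A-1]^2$. Let $T$ be the triangle with vertices $S(-A,-A)$, $S(7A,-A)$ and $S(-A,5A)$. For each probe, join $S(a,b)$ to a leg of $T$ by a segment in the direction of its ray. Together with the two legs, these segments form a tree $\Sigma$. Put $w=20AU$, $P_0=\Sigma+[-1,1]^2$ and $Q_0=\Sigma+[-w,w]^2$. If $\|z\|_\infty\le U$, then $\varphi_z$ changes each coordinate of a point of $P_0$ by at most $17AU$, so $\varphi_z(P_0)\subseteq Q_0$.

At each point $S(a,b)$ we will add a \emph{comb} to $P_0$ and a \emph{room} to $Q_0$, with dimensions independent of $S$. For large $S$, each room lies in $T$, far from the other rooms and from all segments of $\Sigma$ except its own. Then $Q$ is within distance $2w$ of $T$, and $P$ contains the vertices of $T$. By Lemma~\ref{lem:triangle}, every $z$ as in (2) moves the points $(0,0)$ and $(S,0)$ by $\Oh(w)$, so $\|z\|_\infty=\Oh(w)$. We can therefore fix $W=n^{\Oh(1)}$, independent of $S$, that bounds the absolute values of all readings of all $z$ as in (1) or (2). We also take $W$ larger than $w$ and than twice every range.

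\emph{Combs and rooms.} Fix a probe. We use local coordinates, obtained by moving the origin to $S(a,b)$ and applying the linear map of the probe. The room is $[-R,R]^2$ with $R=10(W+g\Pi)$. The comb consists of the spine $[-1,g\Pi]\times[-1,1]$ and the teeth
\[
[j\Pi-\delta/2,\;j\Pi+\delta/2]\times[0,4W],\qquad j=0,\dots,g-1.
\]
For large $S$, the map $\varphi_z$ acts on the comb as the translation by $(L(z),L'(z))$, up to an error of $\delta/4$ in each local coordinate. So the comb stays in the room, the spine stays below height $2W$, and the tips of the teeth stay above height $2W$.

We now cut obstacles out of the room. They hang from its ceiling, enclose no region, and stay at height at least $2W>w$. Hence they do not meet $Q_0$, and $Q$ remains simple.

\emph{Interval tests.} Remove $I'\times[2W,R]$ for $I'=[-R/2,-V]$, for $I'=[V+(g-1)\Pi,R/2]$, and for each $I'=I+ig\Pi$ with $I\in\mathcal I$ and $i\in\ZZ$ that meets $[-V,V+g\Pi]$. If $z$ passes, every number $L(z)+j\Pi$ has distance at least $\delta$ from all these intervals, so no tooth meets an obstacle. If $z$ fails, one of these numbers lies in one of the intervals. Indeed, for $|L(z)|\ge V$ take $j=0$ or $j=g-1$, and otherwise, for $L(z)\in I+\nu\Pi$, take $j\equiv-\nu\pmod g$. The tip of tooth $j$ then meets the interior of an obstacle.

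\emph{Box tests.} Add the barb $[j\Pi,j\Pi+B/2]\times[4W-\delta,4W]$ to tooth $j$. For each integer $i$ with $|Bi|\le V+g\Pi$ and $(i\bmod gm)<m$, remove the wall $[B(i+0.7),B(i+0.8)]\times[2W,R]$. For each such $i$ and each integer $i'$ with $|Bi'|\le V$ and $(i,i')\bmod m\in\Phi$, also remove the bar
\[
[B(i+0.3),B(i+0.8)]\times[4W+B(i'-0.2),\;4W+B(i'+0.2)].
\]
Suppose that the readings are within $B/10$ of $(Bs,Bs')$, where $|s|,|s'|\le V/B$. Tooth $j$ stays within $0.11B$ of the abscissa $B(s+jm)$, so it meets no obstacle. Its barb ends between $0.39B$ and $0.61B$ to the right of this abscissa and stays within $0.12B$ of the height $4W+Bs'$. Thus it leaves $Q$ if and only if the bar $(s+jm,s')$ exists. Exactly one $j$ satisfies $((s+jm)\bmod gm)<m$. So some barb leaves $Q$ if and only if $(s,s')\bmod m\in\Phi$.

In both cases, the number of removed rectangles is at most linear in the cost.
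\end{proof}

\section{Clique Lower Bound for Scaling, Translation, and Rotation}\label{sec:dof}

We prove Theorem~\ref{thm:dof}, treating all four settings together. Let $k=fd$.

\subsection*{Reduction.}
For $c\in\ZZ^3$, put $L_c(z)=x+c_1y+c_2u+c_3v$. This is the first reading of the vertical probe with $\kappa=1$, shear $c_1$ and site
\[
(a,b)=\Bigl(\frac{c_2+c_1c_3}{1+c_1^2},\;\frac{c_1c_2-c_3}{1+c_1^2}\Bigr),
\]
because $a+c_1b=c_2$ and $c_1a-b=c_3$. Assign the following vectors $e^{(1)},\dots,e^{(f)}$ to the blocks: $(0,0,0)$ and $(1,0,0)$, then $(0,1,0)$ if scaling is allowed, and $(0,0,1)$ if rotation is allowed.

There are four \emph{base tests}, with $c=(0,0,0),(0,1,0),(0,2,1),(1,1,0)$. Their sites have abscissas $0,1,2,1/2$. For each pair $i<j$ in $[k]$ there is an \emph{edge test}, whose vector $c$ satisfies
\[
c\equiv e^{(b(i))}\pmod{\pi_i},\qquad c\equiv e^{(b(j))}\pmod{\pi_j}.
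\]
By adding a bounded multiple of $\pi_i\pi_j$ to $c_2$, we make all abscissas distinct, so that the rays are disjoint. All coefficients then lie in $[0,C]$ for some $C=\Oh(n^2)$.

Put $\delta=1/(200C)$ and $U=H$. All tests are interval tests with range $5CH$. A base test has period $1$ and the single interval $[2\delta,1-2\delta]$. The edge test for $i,j$ has period $\pi_i\pi_j$. It has the interval $t+[-1/4,1/4]$ for each integer $0\le t<\pi_i\pi_j$ such that $t\bmod\pi_i$ and $t\bmod\pi_j$ are not adjacent in $G$. Lemma~\ref{lem:gadget} yields polygons with $p=\Oh(g)$ and $q=\Oh(CH/g+n^2)=\Oh(n^{d+2}/g)$.

\subsection*{Correctness.}

\begin{lem}\label{lem:dof}
There is a permitted placement of $P$ into $Q$ with scaling factor at least $1$ if and only if $G$ has a $k$-clique.
\end{lem}
\begin{proof}
Let $t_1,\dots,t_k$ be a clique. Choose $z\in\{0,\dots,H-1\}^4$ with $L_{e^{(b(i))}}(z)\equiv t_i\pmod{\pi_i}$ for all $i$. This is possible by choosing first $x$ and then one further coordinate for each remaining block; unused coordinates are set to $0$. In every test, $L_c(z)$ has distance at least $2\delta$ from the forbidden numbers. The placement $\varphi_z$ is permitted and has scaling factor at least $1$, except in the setting of rotation without scaling. There we replace $u=0$ by $\sqrt{S^2-v^2}-S$, which makes the scaling factor exactly $1$. For large $S$ this changes each $L_c$ by at most $CH^2/S\le\delta$. In all cases $z$ passes every test.

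Conversely, suppose that $z$ fails no test. Then $x$, $x+u$, $x+2u+v$ and $x+y+u$ are within $2\delta$ of integers, so $\|z-z^*\|_\infty\le8\delta$ for some $z^*\in\ZZ^4$. Put $t_i=L_{e^{(b(i))}}(z^*)\bmod\pi_i$. In the edge test for $i,j$ we have $|L_c(z)-L_c(z^*)|\le32C\delta<1/4$. The integer $L_c(z^*)$ has residues $t_i$ and $t_j$ modulo $\pi_i$ and $\pi_j$. Hence $t_i$ and $t_j$ are adjacent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dof}]
The first part is Lemma~\ref{lem:dof}. For the second, take $g=\lceil n^{d/2}\rceil$ or $g=1$. The two running times then become $\Oh(n^{(d/2+2)(2f-\eps)})$ and $\Oh(n^{(d+2)(f-\eps)})$. For large $d$, these and the construction time are $\Oh(n^{k-1})$.
\end{proof}

\section{Clique Lower Bound for Orthogonal Polygons}\label{sec:orth}

We now prove Theorem~\ref{thm:orth}. Here $k=5d$ and $v=0$, and no shear is available.

\subsection*{Reduction.}
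For a base $B$ fixed below, the intended placements are
\begin{equation}\label{eq:intended}
x=BX+\alpha,\qquad y=BY+\alpha,\qquad u=B^2\Lambda+B\mu+\alpha,
\end{equation}
with integers $X,Y,\Lambda,\mu,\alpha$. They encode the vertices $t_i=Z_{b(i)}\bmod\pi_i$, where
\[
(Z_1,\dots,Z_5)=(X,\;X+\Lambda,\;\alpha,\;\Lambda+\mu+\alpha,\;Y).
\]
Consider the forms $L^x_c=x+c(u-x)/B$ and $L^y_c=y+c(u-y)/B$. Under \eqref{eq:intended},
\begin{equation}\label{eq:digits}
L^x_c=B(X+c\Lambda)+\bigl(\alpha+c(\mu-X)\bigr),\qquad
L^y_c=B(Y+c\Lambda)+\bigl(\alpha+c(\mu-Y)\bigr).
\end{equation}
Write either expression as $Bs+t$, with the digits $s,t$ as displayed. The following table shows how to read $Z_b$ modulo a prime $\pi$ from these digits.
\[
\begin{array}{l|ccccc}
\text{block } b&1&2&3&4&5\\\hline
\text{form}&L^x_c&L^x_c&\text{either}&\text{either}&L^y_c\\
c\bmod\pi&0&1&0&1&0\\
Z_b\text{ is congruent to}&s&s&t&s+t&s
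\end{array}
\]
For each pair $i<j$, choose an integer $c_{ij}\ge3$ whose residues modulo $\pi_i$ and $\pi_j$ are those listed for $b(i)$ and $b(j)$. We can take these integers distinct and bounded by an integer $C=\Oh(n^2)$. Put
\[
B=100CH,\qquad \delta=\frac1{100B},\qquad V=10CBH,\qquad U=2B^2H.
\]
For $1\le c\le C$, let $\kappa=1-c/B$ and $a=c/(B-c)$. The vertical probe at $(a,0)$ with this $\kappa$ has readings $(L^x_c,y)$, and the horizontal probe at $(-1,a)$ has first reading $L^y_c$. All these probes have disjoint rays. We use the following tests.
\begin{itemize}
\item Each of $L^x_1,L^x_2,L^y_1,L^y_2$ gets a \emph{base test}. This is the interval test with range $4BH$ and period $B$ that forbids every number at distance at least $2\delta$ from $\{Bs+t : s,t\in\ZZ,\ |t|\le3H\}$.
\item Suppose that one of the two forms serves both $b(i)$ and $b(j)$. This form, with $c=c_{ij}$, gets an interval test with range $V$ and period $B\pi_i\pi_j$. For integers $s$ and $|t|\le B/10$, it forbids $Bs+t+[-1/4,1/4]$ if the two vertices read from $s,t$ by the table are not adjacent.
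\item Otherwise we have, say, $b(i)\in\{1,2\}$ and $b(j)=5$. Then $(L^x_{c_{ij}},y)$ gets a box test with unit $B$, range $V$ and modulus $\pi_i\pi_j$. The set $\Phi$ consists of the $(s,s')$ such that $s\bmod\pi_i$ and $s'\bmod\pi_j$ are not adjacent.
\end{itemize}
Each test has cost $\Oh(n^4H^2/g+n^4H)=\Oh(n^{2d+4}/g)$. Lemma~\ref{lem:gadget} thus yields orthogonal polygons of the claimed sizes.

\subsection*{Correctness.}

\begin{lem}\label{lem:orth}
We have $\lambda^*\ge1$ if and only if $G$ has a $k$-clique.
\end{lem}
\begin{proof}
Given a clique, choose $X,\Lambda,\alpha,\mu,Y\in\{0,\dots,H-1\}$, in this order, so that $t_1,\dots,t_k$ are its vertices. Define $z$ by \eqref{eq:intended}. Since $u\ge0$, the scaling factor is at least $1$. All digits in \eqref{eq:digits} have absolute value at most $(c+1)H$. Hence $z$ passes the base tests, and by the table it passes all other tests.

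Conversely, suppose that $z$ fails no test. For $c=1,2$, the value $L^x_c$ is within $2\delta$ of an integer $Bs_c+r_c$ with $|s_c|\le5H$ and $|r_c|\le3H$. Put
\[
X=2s_1-s_2,\qquad \Lambda=s_2-s_1,\qquad \alpha=2r_1-r_2,\qquad \mu=X+r_2-r_1.
\]
Then $|\alpha|\le9H$ and $|\mu|\le21H$. For every $c$ we have $L^x_c=(2-c)L^x_1+(c-1)L^x_2$. So the first identity in \eqref{eq:digits} holds up to an error of $2\delta(|2-c|+|c-1|)$, which is at most $1/25$ for $0\le c\le B$. In the same way we obtain $Y,\Lambda',\alpha',\mu'$ for the second identity.

Now $L^x_B=u=L^y_B$. Thus the integers $B^2\Lambda+B\mu+\alpha$ and $B^2\Lambda'+B\mu'+\alpha'$ are both within $1/25$ of $u$, so they are equal. As $B>42H$, it follows that $(\Lambda,\mu,\alpha)=(\Lambda',\mu',\alpha')$.

For $0\le c\le C$, the same interpolation shows that both forms have absolute value at most $8CBH$, and that their low digits have absolute value at most $6CH<B/10-1$. This includes $y=L^y_0$. Therefore the test for $i,j$ reads exactly the vertices $t_i,t_j$ encoded by $X,Y,\Lambda,\mu,\alpha$, and $z$ would fail it if they were not adjacent.
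\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orth}]
The first part is Lemma~\ref{lem:orth}. For the second, take $g=n^d$ or $g=1$. The two running times become $\Oh(n^{(d+4)(5-\eps)})$ and $\Oh(n^{(2d+4)(2.5-\eps)})$. For large $d$, these and the construction time are $\Oh(n^{5d-1})$.
\end{proof}

\section{Algorithms for Scaling and Translation}\label{sec:algo}

This section proves Theorems~\ref{thm:const} and~\ref{thm:general} and is independent of Sections~\ref{sec:gadgets}--\ref{sec:orth}. We go through a problem that we call \textsc{Timed Rectangle Sum}. An instance of size $N$, where $N$ is a power of $4$, consists of
\begin{itemize}
\item at most $N/4$ bounded rectangles with corners in $(\ZZ+\frac12)^2$, each having one of $k$ colors, and
\item a possibly empty interval $I_x\subseteq[N]$ for each column $x\in[N]$, and likewise $I'_y\subseteq[N]$ for each row $y\in[N]$.
\end{itemize}
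The intervals specify when the columns and rows are switched on. The \emph{value} of an $N\times N$ matrix $M$ is
\[
\val(M)=\sum_{x,y}M(x,y)\,|I_x\cap I'_y|.
\]
Let $D_i(x,y)$ count the rectangles of color $i$ that contain $(x,y)$, and put $\Mc=\prod_{i\in[k]}D_i$, where the product is entrywise. Let $\Mh$ be the indicator of the grid points lying in no rectangle.

\begin{lem}\label{lem:reduction}
In time $\tOh((pq)^2)$, computing $\lambda^*$ reduces to computing $\val(\Mh)$ for $\Oh(pq)$ instances of size $\Oh(pq\log pq)$. The same holds for $\val(\Mc)$, with $k\le\min\{p,q\}+1$ colors.
\end{lem}

\begin{lem}\label{lem:col}
For every constant $k$ there is an $\eps>0$ such that $\val(\Mc)$ can be computed in time $\tOh(N^{1.5-\eps})$. One can take $\eps=1/(8k+24)^2$.
\end{lem}

\begin{lem}\label{lem:hole}
For every constant $A$, we can compute $\val(\Mh)$ in time $\Oh(N^{1.5}/\log^AN)$.
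\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:const} and~\ref{thm:general}]
Solve the instances from Lemma~\ref{lem:reduction} by Lemma~\ref{lem:col} with $k\le r+1$, or by Lemma~\ref{lem:hole} with $A+2$ in place of $A$.
\end{proof}

It remains to prove the three lemmas.

\subsection{From Polygons to Static Rectangles}

Call a rectangle \emph{moving} if each of its four side coordinates is infinite or an affine function of $\lambda$.

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
\emph{Step 1: Moving rectangles.} For $\Mh$ we follow~\cite{Barrera96,KN22}. Decompose $P$ into $\Oh(p)$ rectangles $P_i$, and the closure of $\RR^2\setminus Q$ into $\Oh(q)$ rectangles $Q_j$. The translations $\tau$ for which the interiors of $\lambda P_i+\tau$ and $Q_j$ meet form an open moving rectangle. We have $\lambda P+\tau\subseteq Q$ if and only if $\tau$ lies in none of these rectangles.

For $\Mc$ we describe the allowed translations instead. Suppose first that $p\le q$. Since $Q$ is simple, $\lambda P+\tau\subseteq Q$ holds if and only if every edge of $\lambda P+\tau$ lies in $Q$. Cut $Q$ into $\Oh(q)$ closed rectangles along its maximal horizontal segments through vertices, and regard these segments as further, degenerate rectangles. A horizontal segment lies in $Q$ if and only if it lies in one of these rectangles. The same applies vertically. For a given edge of $P$ and a given rectangle, the suitable $\tau$ form a closed moving rectangle, which may be empty. We use one color for each edge of $P$.

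If $q<p$, fix an interior point $o$ of $P$. As the interior of $P$ is connected, $\lambda P+\tau\subseteq Q$ holds if and only if $\lambda o+\tau\in Q$ and every edge of $Q$ lies in the closure of the complement of $\lambda P+\tau$. We decompose this closure as above, and use one color for each edge of $Q$ and one for $o$. In both cases we get $\Oh(pq)$ closed moving rectangles, and $\tau$ is feasible if and only if it lies in a rectangle of every color.

\emph{Step 2: Rank space.} For fixed $\lambda$, sort the finite vertical sides by abscissa. Break ties by putting right sides first if the rectangles are open, and left sides first if they are closed; break remaining ties by index. The \emph{columns} are the gaps in this order, including the two outer gaps. For a rectangle $R$, let $X_R$ be the interval of columns after its left side and before its right side. Define rows and $Y_R$ similarly.

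By the tie-breaking rule, every real abscissa lies in the same horizontal ranges as some column. Conversely, given a column, take an abscissa weakly between the sides adjacent to it. In the open case, every range containing this abscissa contains the column. In the closed case, every range containing the column contains this abscissa. So feasibility of $\lambda$ is unchanged if each $R$ is replaced by $X_R\times Y_R$.

The two orders are constant between the $\Oh((pq)^2)$ \emph{critical} values $\lambda>0$ at which two different side functions agree. The maximum $\lambda^*$ exists by compactness, so it is critical. We pass through the orders at the critical values, for decreasing $\lambda$, by swaps of adjacent sides. Each pair of sides is swapped at most once, and a priority queue of adjacent pairs generates all swaps in time $\tOh((pq)^2)$. This gives a sequence of $\Oh((pq)^2)$ states. Those belonging to critical values are called \emph{checkpoints}. A swap changes at most two of the sets $X_R,Y_R$, each by one element. We cut the sequence into $\Oh(pq)$ \emph{epochs}, whose common length is a power of two in $\Theta(pq)$.

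\emph{Step 3: Thin pieces.} Fix an epoch, and write $X_R(t),Y_R(t)$ for the sets in state $t$. For each $R$ and each column $x$, consider the maximal time intervals during which $x\in X_R(t)$. Any such interval other than the whole epoch starts or ends with a swap, so there are $\Oh(pq)$ of these in total. Split each of them into $\Oh(\log pq)$ dyadic intervals $I$, and create the \emph{piece}
\[
\{x\}\times\bigcap_{t\in I}Y_R(t),\qquad\text{alive during } I.
\]
Treat rows symmetrically. Finally, create the \emph{core} $\bigcap_t X_R(t)\times Y_R(t)$, which is alive throughout the epoch. Each intersection is found in time $\tOh(1)$ by minimum and maximum queries on the ranks of the sides of $R$.

At each time $t$, the core and the living pieces of $R$ have union $X_R(t)\times Y_R(t)$. They are clearly contained in it. Conversely, let $(x,y)$ lie in it, and let $I,I'\ni t$ be the dyadic intervals belonging to $x$ and $y$, where we take the whole epoch for a column or row that is always present. If both are the whole epoch, then $(x,y)$ lies in the core. Otherwise, since $I$ and $I'$ are nested, the piece of the smaller one contains $(x,y)$.

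\emph{Step 4: Making the pieces static.} For each column $x$, cut the epoch wherever a piece created for $x$ appears or disappears. Replace $x$ by consecutive \emph{copies}, one for each resulting time interval, in chronological order. Switch each copy on at the checkpoints in its time interval. Do the same for rows. A piece $\{x\}\times Y$ alive during $I$ becomes the rectangle formed by the copies of $x$ within $I$ and all copies of the rows in $Y$. Row pieces are symmetric, and a core uses all copies of its columns and rows. Colors are inherited. We enlarge all nonempty rectangles by $1/2$ on each side and pad the grid with columns and rows that are never on.

The resulting instance has size $\Oh(pq\log pq)$. At each checkpoint, exactly one copy of each column and row is on, and on these copies each color covers exactly the points that it covers in that state. So the value is positive if and only if the epoch has a feasible checkpoint. We find the first such epoch, and then its first feasible checkpoint by binary search.
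\end{proof}

\subsection{Stages and the Gap Lemma}

Fix $\eta$ and $\gamma$ as in Fact~\ref{fact:mm}. From now on, the exponents of the logarithms hidden by $\tOh$ are absolute constants. We first handle matrices with few distinct columns and rows. Batching on/off updates for fast matrix multiplication is a known idea from dynamic subgraph connectivity~\cite{Chan06}.

\begin{lem}\label{lem:dense}
Consider $e$ columns with weights $\alpha(x)$ and $e'$ rows with weights $\beta(y)$, each divided into at most $K$ classes. Suppose that $M(x,y)$ depends only on the classes of $x$ and $y$ and can be evaluated in time $\tOh(1)$. Then $\sum_{x,y}\alpha(x)\beta(y)M(x,y)|I_x\cap I'_y|$ can be computed in time
\[
\tOh\bigl(\sqrt{ee'K^{1+\eta}}+e+e'+K^{\gamma+1+\eta}\bigr).
\]
\end{lem}
\begin{proof}
Let $a_i(t)$ be the total weight of the columns of class $i$ that are on at time $t$, and define $b_j(t)$ for rows. It suffices to compute the $K^2$ numbers $\sum_ta_i(t)b_j(t)$. The functions $a_i$ have at most $2e$ jumps in total, and the $b_j$ at most $2e'$. For a parameter $T\ge1$, cut time into $\Oh(T)$ batches such that, after its first time step, each batch contains at most $2e/T$ jumps of the first kind and $2e'/T$ of the second.

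Within a batch, write $a_i(t)=a_i^0+\hat a_i(t)$ and $b_j(t)=b_j^0+\hat b_j(t)$, where $a_i^0,b_j^0$ are the initial values. The batch contributes
\[
a_i^0\sum_tb_j(t)+\Bigl(\sum_t\hat a_i(t)\Bigr)b_j^0+\sum_t\hat a_i(t)\hat b_j(t).
\]
Summed over all batches, each of the first two terms is a product of a $K\times\Oh(T)$ and an $\Oh(T)\times K$ matrix, and these matrices can be set up in time $\tOh(TK+e+e')$. The third term takes constant time per pair of jumps in a common batch, hence $\Oh(ee'/T)$ in total. Now apply Fact~\ref{fact:mm} with $T=1+\lfloor\sqrt{ee'/K^{1+\eta}}\rfloor$.
\end{proof}

Build the $k$-d tree on the corners of all rectangles. No splitting line contains a grid point. The \emph{lines of a cell} $C$ are the lines through the sides of $C$ and through the sides of all rectangles with a corner in $C$. A cell of size $m$ has $\Oh(m)$ lines, and they cut it into \emph{boxes}.

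Choose powers of four $N=m_0>m_1>\dots>m_J$, and call the cells of size $m_j$ the cells of \emph{level} $j$. Let $z$ be a grid point, and let $C_0\supseteq\dots\supseteq C_J$ be the cells containing it. A rectangle $R\ni z$ has \emph{stage} $j\in[J]$ at $z$ if it has a corner in $C_{j-1}$ but none in $C_j$. It has stage $J+1$ if it has a corner in $C_J$.

If $R$ has stage $j\le J$, then it spans the full height or the full width of $C_j$. For a fixed color, let $F_j(z)$ count the rectangles of stage $j$ at $z$ that span the full height of $C_j$, and let $F'_j(z)$ count the remaining ones of stage $j$. Let $F_{J+1}(z)$ count those of stage $J+1$. A \emph{factor of stage $j$} is one of the matrices $F_j,F'_j$ for some color, or the indicator of its zero entries. Products of factors are entrywise.

\begin{lem}\label{lem:factors}
Let $C$ be a cell of level $i$.
\begin{enumerate}
\item[(1)] For $j\le i$, the restriction of $F_j$ to $C$ depends only on the column, and that of $F'_j$ only on the row.
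\item[(2)] For $j>i$, every factor of stage $j$ is constant on each box of $C$.
\item[(3)] After $\tOh(N)$ preprocessing, any entry of any factor can be computed in time $\tOh(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the cells $C_{j-1}$ and $C_j$ are the same for all points of $C$. A rectangle that spans the full height of $C_j$ contains a point of $C$ depending only on its column, and symmetrically for rows.

For (2), every splitting line inside $C$ is a line of $C$. So two points of the same box lie in the same cells at all levels. They also lie in the same rectangles among those with a corner in $C$, and only these can have stage greater than $i$.

For (3), store for each cell the rectangles with a corner in it as points of $\RR^4$ in a range tree. After locating $z$, an entry requires $\Oh(1)$ orthogonal range counting queries in the tree of $C_{j-1}$.
\end{proof}

\begin{lem}[Gap Lemma]\label{lem:gap}
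Let $2\le j\le J$, $m=m_{j-1}$ and $m'=m_j$. If $M$ is a product of $\Oh(\log N)$ factors, none of stage $j$, then $\val(M)$ can be computed in time
\[
\tOh\Bigl(N^{1.5}\,m^{\eta/2}(m'/m)^{1/8}+N^{1.5}/\sqrt{m'}+Nm^{\gamma+\eta}\Bigr).
\]
\end{lem}
\begin{proof}
We treat each cell $C$ of level $j-1$ separately, and call the level-$j$ cells inside it its \emph{subcells}. Let $W$ be the number of columns and rows that meet $C$. As stage $j$ is missing, Lemma~\ref{lem:factors} gives
\[
M(x,y)=\alpha(x)\beta(y)M^*(x,y)\qquad\text{on } C,
\]
where $\alpha,\beta$ collect the factors of stage less than $j$, and $M^*$ is constant on every box of every subcell.

Put $K=\lceil m^{3/4}m'^{1/4}\rceil$. Divide the columns of $C$ into at most $K$ \emph{strips} of at most $\lceil W/K\rceil$ consecutive columns, and likewise the rows. A subcell \emph{cuts} a strip if one of its lines separates two members of the strip. Call a grid point \emph{clean} if its own subcell cuts neither its column strip nor its row strip.

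\emph{Clean points.} If a point is clean, then the product of its two strips lies in a single box of its subcell and consists of clean points. So the matrix that equals $M^*$ at clean points and $0$ elsewhere depends only on the two strips. Its entries can be evaluated in time $\tOh(1)$. By Lemma~\ref{lem:dense}, the contribution of all clean points of $C$ is computed in time $\tOh(W\sqrt K\,m^{\eta/2}+m^{\gamma+1+\eta})$.

\emph{Other points.} A subcell $C'$ cuts $\Oh(m')$ strips. A cut strip has at least two members, which forces $W>K$, so it has at most $2W/K$ members. The points of $C'$ that are not clean form two products: the columns in cut strips times all rows, and the other columns times the rows in cut strips. Apply Lemma~\ref{lem:dense} to each product, with the $\Oh(m')$ classes given by the lines of $C'$.

In each product, one side has $\Oh(m'W/K)$ members, and these numbers sum to $\Oh(mW/K)$ over all subcells. By Fact~\ref{fact:kd}, the numbers of all columns and rows meeting the subcells sum to at most $W\sqrt{m/m'}$. By the Cauchy--Schwarz inequality, the square-root terms in Lemma~\ref{lem:dense} sum to at most a constant times
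\[
\sqrt{\frac{mW}{K}\cdot W\sqrt{\frac m{m'}}\cdot m'^{\,1+\eta}}\;\le\;W\sqrt K\,m^{\eta/2},
\]
where we used $K^2\ge m\sqrt{mm'}$. The remaining terms sum to $\tOh(W\sqrt{m/m'}+m^{\gamma+1+\eta})$.

Finally, there are at most $N/m$ cells $C$, and their values of $W$ sum to at most $2N\sqrt{N/m}$. The bound follows because $\sqrt{K/m}=\Oh((m'/m)^{1/8})$.
\end{proof}

\subsection{One Polygon of Constant Size}

\begin{proof}[Proof of Lemma~\ref{lem:col}]
Put $J=k+2$ and $\eta=1/(8J)$, and take $\gamma$ from Fact~\ref{fact:mm}. Let
\[
\theta=\frac1{2J(\gamma+2)},\qquad m_j=\Theta\bigl(N^{(J+1-j)\theta}\bigr)\quad\text{for } j\in[J].
\]
Each $D_i$ is a sum of $2J+1$ factors, so $\Mc$ is a sum of $(2J+1)^k$ products of $k$ factors. Every such product omits one of the $k+1$ stages $2,\dots,J$, and Lemma~\ref{lem:gap} applies. In its bound,
\[
m^{\eta/2}(m'/m)^{1/8}=\Oh(N^{\theta/16-\theta/8}),\qquad
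1/\sqrt{m'}=\Oh(N^{-\theta/2}),\qquad
m^{\gamma+\eta}=\Oh(N^{1/2-J\theta}).
\]
So we may take $\eps=\theta/16$. The recent bound quoted in Section~\ref{sec:mm} allows $\gamma=2J+1$, and then
\[
\eps=\frac1{32J(2J+3)}\ge\frac1{64(J+1)^2}=\frac1{(8k+24)^2}.\qedhere
\]
\end{proof}

\subsection{Polygons of Arbitrary Size}

The matrix $\Mh$ involves all stages. We lower its degree with an elementary probabilistic polynomial, which combines truncated inclusion--exclusion with sampling.

\begin{lem}\label{lem:poly}
Let $\mathcal J$ be a set of $4h+1$ indices. For an $h$-element subset $S\subseteq\mathcal J$, define the polynomial
\[
\Psi_S(u)=\prod_{j\in S}u_j\cdot\sum_{T\subseteq\mathcal J,\;|T|\le h}\;\prod_{j\in T}(u_j-1)
\]
of degree at most $2h$. For every $u\in\{0,1\}^{\mathcal J}$ and a uniformly random $S$, we have $\Psi_S(u)\ne\prod_{j\in\mathcal J}u_j$ with probability at most $(3/4)^h$.
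\end{lem}
\begin{proof}
If $u$ has at most $h$ zeros, the truncated sum equals the sum over all $T$, which is $\prod_ju_j$. So there is no error. Otherwise more than a quarter of the entries are zero, and an error requires $S$ to avoid all of them.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hole}]
Give all rectangles the same color. Let $A'$ be a large constant. With logarithms to base $2$, put $h=\lceil A'\log\log N\rceil$, $J=4h+3$ and $\eta=1/(160A')$, and take $\gamma$ from Fact~\ref{fact:mm}. Choose
\[
m_j=\Theta\bigl(N^{(1-8\eta)^{j-1}/(4\gamma+4)}\bigr)\quad\text{for } 1\le j<J,\qquad m_J=s=\Theta((4/3)^h).
\]
Since $J\le5A'\log\log N$, we have $(1-8\eta)^J\ge2^{-16\eta J}\ge1/\sqrt{\log N}$. Thus $m_j\ge2^{\Omega(\sqrt{\log N})}$ for all $j<J$, whereas $s$ is polylogarithmic.

Let $U_j,U'_j$ be the indicators of $F_j=0$ and $F'_j=0$. Put $\mathcal J=\{2,\dots,J-1\}$ and
\[
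U=\prod_{j\in\mathcal J}U_j,\qquad U'=\prod_{j\in\mathcal J}U'_j,\qquad M_0=U_1U'_1U_JU'_JU_{J+1},
\]
so that $\Mh=M_0UU'$.

There are at most $N\sqrt{N/s}$ incidences between columns and cells of level $J$. By Lemma~\ref{lem:factors}, each of them determines a pattern $(U_j)_{j\in\mathcal J}$. We count the occurrences of each pattern in time $\tOh(N\sqrt{N/s})$. By Lemma~\ref{lem:poly}, there is a set $S$ such that $\tilde U=\Psi_S((U_j)_{j\in\mathcal J})$ differs from $U$ on only an $\Oh(1/s)$ fraction of the incidences. From the counts, we find such an $S$ and tabulate $\Psi_S$ in time $2^{\Oh(h)}$. We obtain $\tilde U'$ for the rows in the same way. Then
\begin{equation}\label{eq:split}
\Mh=M_0\tilde U\tilde U'+M_0(U-\tilde U)U'+M_0\tilde U(U'-\tilde U'),
\end{equation}
and we compute the values of the three terms separately.

The first term expands into $2^{\Oh(h)}$ products of factors with integer coefficients. Each product uses at most $4h$ of the $4h+1$ stages in $\mathcal J$. So Lemma~\ref{lem:gap} applies with $m'=\Theta(m^{1-8\eta})$ and takes time
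\[
\tOh\bigl(N^{1.5}m^{-\eta/2}+N^{1.5}/\sqrt{m'}+N^{1.25}\bigr)\le N^{1.5}/2^{\Omega(\sqrt{\log N})}.
\]
As $2^{\Oh(h)}$ is polylogarithmic, a bound of the same form holds for the whole term.

On each cell of level $J$, the second term has the form $\alpha(x)\beta(y)U_{J+1}(x,y)$, and $U_{J+1}$ is constant on the boxes of the cell. We discard the columns with $\alpha(x)=0$ and apply Lemma~\ref{lem:dense} with $K=\Oh(s)$. Summed over all cells, there are $\Oh(N\sqrt{N/s}/s)$ remaining columns and at most $N\sqrt{N/s}$ rows. By the Cauchy--Schwarz inequality, the total time is
\[
\tOh\bigl(N\sqrt{N/s}\cdot s^{\eta/2}+Ns^{\gamma+\eta}\bigr)=\tOh\bigl(N^{1.5}/s^{1/4}\bigr).
\]
The third term of \eqref{eq:split} is symmetric. Finally, $s^{1/4}=\Omega(\log^{A'/10}N)$, while the exponents of the hidden logarithms do not depend on $A'$. Taking $A'$ large enough proves the lemma.
\end{proof}

\end{document}
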